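\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\db}{\bar\partial}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\epsilon}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}}
\begin{document}
\title{\bf Vortices and their Collapse to Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The moduli space of $N$ Bogomol'nyi vortices on a compact Riemann surface of genus $g\geq1$ is studied as Bradlow's limit is approached. For all $N$ and $g$ it is shown to converge, as a metric measure space and in spectrum, to the possibly singular image of the Abel--Jacobi map. The geometry forming at the special divisors is determined. The first order correction to every eigenvalue of the Laplacian is then computed. For $N\geq g$ it is given by the Fourier coefficients of a determinant on the space of flat connections. The results are compared with the known volume of the moduli space.
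\end{abstract}

\sect{1} In the Abelian Higgs model at critical coupling, the slow motion of vortices is governed by the geometry of the space of static solutions \cite{Man}. Let $M$ be a compact Riemann surface of genus $g\geq1$ with area form $A\nu$, where $\nu$ is any fixed smooth area form of total area one. Take a Hermitian line bundle of degree $N\geq1$, with covariant derivative $d-ia$ and Higgs field $\phi$. The Bogomol'nyi equations are
\begin{equation}\label{bog}
\db_a\phi=0,\qquad da=\frac A2\,(1-|\phi|^2)\,\nu .
\end{equation}
When $\eps=A-4\pi N$ is positive there is exactly one solution, up to gauge, for each effective divisor of degree $N$ \cite{Bra}. So the moduli space $M_N$ is the $N$-th symmetric power of $M$. It carries the metric
\begin{equation}\label{met}
ds^2=\frac1\pi\int_M\big(\delta a\wedge *\delta a+A|\delta\phi|^2\nu\big),
\end{equation}
where the variation is taken orthogonal to the gauge orbit. This metric is K\"ahler \cite{Sam}. We write $\omega_\eps$ for its K\"ahler form, $d_\eps$ for its distance function and $\Delta_\eps\geq0$ for its Laplacian. The eigenvalues $\lambda_0(\eps)\leq\lambda_1(\eps)\leq\cdots$ of $\Delta_\eps$ are, up to a factor, the quantum energy levels in the moduli space approximation.

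At Bradlow's limit, $\eps=0$, the Higgs field vanishes. Nasir \cite{Nas} showed that the solutions then form a translate of the torus of flat $U(1)$ connections, with a flat K\"ahler form $\omega_J$ and volume $(4\pi)^g$. We identify this torus with the Jacobian $J$. He also related its K\"ahler class and volume to those of $M_N$ found in \cite{MN}. Manton and Rom\~ao \cite{MR,Rom} argued, within an approximation to (\ref{bog}), that $\omega_\eps$ tends to $\omega_0=\alpha^*\omega_J$, where $\alpha:M_N\to J$ is the Abel--Jacobi map. They stressed that $\omega_0$ degenerates at special divisors. Rink \cite{Rin} found that the leading term along each fibre of $\alpha$ is a Fubini--Study metric, extending the work of Baptista and Manton on the sphere \cite{BM}. An expansion in $\eps$ on the torus was developed in \cite{GR}. Garc\'{\i}a Lara and Speight \cite{GS} proved convergence of the rescaled metric, and of its spectrum, in genus zero. They record the degeneration in positive genus as a conjecture.

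In positive genus, convergence of the metric tensor is only the first step. The dimension may drop, the limit may be singular, and the Ricci curvature need not be bounded below. Here we deal with all $N$ and $g$, and assume nothing about the special divisors of $M$. Put
\[
n=\min(N,g),\qquad m=N-n,\qquad \mu_\eps=\frac{m!}{\eps^m}\,\frac{\omega_\eps^N}{N!}.
\]
The image $W=W_N=\alpha(M_N)$ has complex dimension $n$, and equals $J$ if $N\geq g$. Let $W^\circ\subset W$ be the smooth, dense, open set of line bundles with $h^0=m+1$. Let $d_W$ be the infimum of the flat lengths of paths in $W$, let $\vol_W$ be the induced volume, and let $\Delta_W$ be the Friedrichs Laplacian of $W^\circ$. For $N\geq g$ the latter is the usual Laplacian of $J$. We shall prove the following statements as $\eps\to0$.

\medskip\noindent
(A) {\it $d_\eps(D,D')\to d_W(\alpha D,\alpha D')$ uniformly, and $\alpha_*\mu_\eps-\vol_W$ has total variation $O(\eps)$. Thus $M_N$ converges to $W$ in the measured Gromov--Hausdorff sense. If $N\geq\max(g,2)$, the Gromov--Hausdorff distance to $J$ lies between two positive multiples of $\sqrt\eps$.}

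\medskip\noindent
(B) {\it The curvature stays bounded if $N$ is less than the gonality of $M$. Otherwise its maximum norm lies between two positive multiples of $1/\eps$. Every pointed limit of $(M_N,\omega_\eps/\eps)$ is one of the explicit K\"ahler manifolds (\ref{Y}).}

\medskip\noindent
(C) {\it Let $\lambda=\lambda_k(W)=\cdots=\lambda_{k+d-1}(W)$ be an eigenvalue of $\Delta_W$ of multiplicity $d$. Let $\eta$ be the K\"ahler form (\ref{eta}), and put $\beta=\alpha_*(\eta^{m+1})/(m+1)$. On the eigenspace the quadratic form
\begin{equation}\label{R}
\RR(f)=\int_{W^\circ}\Big(2i\,\partial f\wedge\db f\wedge\frac{\omega_J^{n-2}}{(n-2)!}-\lambda f^2\,\frac{\omega_J^{n-1}}{(n-1)!}\Big)\wedge\beta
\end{equation}
converges absolutely; its first term is omitted if $n=1$. If $\kappa_0\leq\cdots\leq\kappa_{d-1}$ are its eigenvalues relative to the $L^2$ norm, then
\begin{equation}\label{main}
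\lambda_{k+l}(\eps)=\lambda+\eps\kappa_l+O(\delta^2),\qquad
\delta^2=\begin{cases}\eps^2,&N>g,\\ \eps^2|\log\eps|,&N=g,\\ \eps^{1+\gamma},&N<g,\end{cases}
\end{equation}
where $\gamma>0$ is independent of $\lambda$.}

\medskip\noindent
(D) {\it For $N\geq g$ the $\kappa_l$ are the eigenvalues of the matrix (\ref{matrix}). Their mean is $-\lambda/(4\pi(N-g+1))$, whatever the shape of $M$.}

\medskip
Spectral convergence is known for several other kinds of degeneration; see \cite{Yos,Row,Bei}. The main difficulty in (C) is the first order term for $N<g$. There $W$ can have non-isolated singularities, and $\beta$ is unbounded near them. Throughout, $C$ and $c$ are positive constants which may depend on $M,\nu,N$ and $\lambda$. The parameter $\eps$ is assumed small.

\sect{2} We first expand the metric. The method is that of \cite{GS}, and the leading terms are the ones predicted in \cite{MR,Rin}. I recall that refinements of \cite{GS} have also been announced by Chaudhuri, Harland and Speight. This section is preparation, and is not where the novelty lies.

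Fix $a_0$ with $da_0=2\pi N\nu$. Let $\HH$ be the space of harmonic $(0,1)$-forms, and put $\db_x=\db_{a_0}+x$ for $x\in\HH$. Sections are normed in $L^2(\nu)$, and $(0,1)$-forms by $\|\xi\|^2=2i\int\bar\xi\wedge\xi$. Then $J$ is a quotient of $\HH$ by a lattice, with metric $|x|^2=\|x\|^2/\pi$. We identify $x\in J$ with the holomorphic line bundle $L$ defined by $\db_x$. A point of $M_N$ is a pair $(x,s)$ with $\db_xs=0$ and $s\neq0$, taken modulo scaling of $s$ and the lattice. The lattice acts on $s$ by unitary gauge transformations, and $\alpha(x,s)=x$. Tangent vectors $V=(\dot x,\dot s)$ satisfy
\begin{equation}\label{lin}
\db_x\dot s+\dot x\,s=0 .
\end{equation}
Choosing $s$ to depend holomorphically on local coordinates, define
\begin{equation}\label{eta}
\eta=\frac i{2\pi}\,\partial\db\log\|s\|^2 .
\end{equation}
For $\|s\|=1$ this gives $\pi|V|_\eta^2=\|\dot s^\perp\|^2$, where $\dot s^\perp$ is the part of $\dot s$ orthogonal to $s$. If $\dot s^\perp=0$ then $\dot x=0$ by (\ref{lin}). Hence $\eta$ is a K\"ahler form on $M_N$. On each fibre $\PP H^0(L)$ it is the Fubini--Study form for which a line has area one.

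Let $\|s\|=1$, and set $\sqrt A\,\phi=\sqrt\eps\,e^{u/2}s$ and $\db_a=\db_x-\frac12\db u$. With $\Delta\geq0$ the Laplacian of $(M,\nu)$, equations (\ref{bog}) become $\Delta u=\eps(1-e^u|s|^2)$. Write $u=v-\log\int e^v|s|^2\nu$ with $v$ of mean zero. Then
\[
\Delta v=\eps\Big(1-\frac{e^v|s|^2}{\int e^v|s|^2\nu}\Big).
\]
Both sides have mean zero, and the linearization at $\eps=0$, $v=0$ is the invertible operator $\Delta$. By the implicit function theorem and compactness of $M_N$, there is a solution $u$ which is smooth in $\eps$ and in the moduli up to $\eps=0$, where it vanishes. By uniqueness this is the vortex.

The infinitesimal complex gauge transformations are $(-\db f,f\phi)$, with $f$ a complex function. The linearized second equation in (\ref{bog}) and Gauss' law together say that a variation is orthogonal to all of them. So (\ref{met}) is the squared distance of the variation from this subspace. Terms containing $\dot u$ lie in the subspace, and $\dot x$ is orthogonal to $\db f$. Therefore
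\[
\pi|V|^2_{\omega_\eps}=\|\dot x\|^2+\min_f\Big(\|df\|^2+\eps\int_M e^u|\dot s+fs|^2\nu\Big).
\]
Put $f=f_0+\eps f_1$, with $f_0$ constant and $f_1$ of mean zero. The minimizer solves
\[
\Delta f_1+e^u\big(|s|^2(f_0+\eps f_1)+\dot s\,\bar s\big)=0 .
\]
The operator $(f_0,f_1)\mapsto\Delta f_1+|s|^2f_0$ is invertible. Hence $(f_0,f_1)$ is smooth up to $\eps=0$, where $f_0=-\int\dot s\,\bar s\,\nu$. We conclude that
\begin{equation}\label{exp}
\omega_\eps=\omega_0+\eps\eta_\eps,\qquad \eta_\eps=\eta+O(\eps)\ \hbox{ in every }C^k(M_N).
\end{equation}
In particular $\eta_\eps$ is a K\"ahler form. By the formula for the K\"ahler class in \cite{MN}, a line in a fibre has $\omega_\eps$-area $\eps$. So $\alpha_*(\eta_\eps^m)=1$ on $W^\circ$. Since $\omega_0^{n+1}=0$,
\begin{equation}\label{mu}
\mu_\eps=\sum_{j=0}^n\frac{m!\,\eps^j}{(n-j)!\,(m+j)!}\;\omega_0^{n-j}\wedge\eta_\eps^{m+j}.
\end{equation}
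Every term is non-negative, and the first pushes forward to $\vol_W$. Thus $\alpha_*\mu_\eps-\vol_W$ is a non-negative measure of mass $O(\eps)$, as asserted in (A).

\sect{3} Next we magnify $M_N$ near a fibre. Write $B(x,r)$ for a ball in $J$, and $U(x,r)=\alpha^{-1}B(x,r)$. We need one classical fact. {\it For any line bundle $L$ and $0\neq e\in H^0(L)$, the cup product $z\mapsto z\cup e$ maps $\HH=H^1({\mathcal O})$ onto $H^1(L)$.} Indeed its Serre dual is multiplication by $e$ from $H^0(K_ML^{-1})$ to $H^0(K_M)$, which is injective.

Choose $L\in W$, subspaces $0\neq E\subset H^0(L)$ and $E'\subset H^1(L)$, and a linear map $b:E\to E'$. Represent $H^1(L)$ by harmonic forms, and let $\Pi'$ be the orthogonal projection onto $E'$. Put
\begin{equation}\label{Y}
Y=\{(z,[e])\in\HH\times\PP(E):\ be+\Pi'(z\cup e)=0\}.
\end{equation}
Give $Y$ the metric $\omega_Y$ induced by the product of the flat and Fubini--Study metrics. By the fact just noted, $Y$ is a bundle of affine spaces over $\PP(E)$. It is therefore smooth and connected. It is also complete, and $z:Y\to\HH$ is proper. When $E=H^0(L)$, $E'=H^1(L)$ and $b=0$ we call it $Y_L$. As a complex manifold, $Y_L$ is Kempf's resolution of the tangent cone of $W$ at $L$ when $N<g$ \cite{Kem}. The more general $Y$ are needed because the centre of magnification may move.

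{\it Let $x_j\in W$, $r_j\to0$ and $0\leq\eps_j\to0$, with $\eta_0=\eta$. Along a subsequence there are a manifold (\ref{Y}) of dimension $N$, and embeddings $\iota_j$ into $M_N$ of open sets exhausting $Y$, such that
\begin{equation}\label{blow}
\iota_j^*(r_j^{-2}\omega_0+\eta_{\eps_j})\to\omega_Y,\qquad (\alpha\circ\iota_j-x_j)/r_j\to z
\end{equation}
smoothly on compact sets, and the complex structures converge too. For each $R$ and large $j$, the image of $\{|z|<R+1\}$ contains $U(x_j,Rr_j)$. If $x_j=L$ for all $j$, then $Y=Y_L$.}

To prove this, let $x_j=L+y_j$ with $y_j\to0$. Let $G$ be the Green operator of $\db_L$, and let $\Pi_0,\Pi_1$ be the projections onto its kernel and cokernel. For small $y$, the equation $(\db_L+y)s=0$ is equivalent to
\begin{equation}\label{LS}
s=(1+Gy)^{-1}e,\qquad e\in H^0(L),\qquad P(y)e:=\Pi_1\,y\,(1+Gy)^{-1}e=0 .
\end{equation}
The matrix $P$ is holomorphic in $y$, and $P(y)e=y\cup e+O(|y|^2)$. Substitute $y=y_j+r_jz$ and put $b_j=P(y_j)/r_j$. The last equation becomes
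\[
b_je+z\cup e+o(1)e=0,
\]
where the error tends to zero smoothly for bounded $z$.

Pass to a subsequence along which each singular value of $b_j$ converges or tends to infinity. The singular value decomposition gives orthogonal splittings $H^0(L)=E_j\oplus E_j^\perp$ and $H^1(L)=E_j'\oplus b_jE_j^\perp$. Here $b_j$ maps $E_j$ boundedly into $E_j'$, and the inverse of $b_j|E_j^\perp$ tends to zero. Since $x_j\in W$, we have $E_j\supset\ker b_j\neq0$. We may assume that $E_j$, $E_j'$ and $b_j|E_j$ converge to $E$, $E'$ and $b$.

Multiply the component of the equation in $b_jE_j^\perp$ by the inverse of $b_j|E_j^\perp$. The resulting equations on $\HH\times\PP H^0(L)$ converge smoothly to the equations $e\in E$ and $be+\Pi'(z\cup e)=0$. These are transverse, as one sees by varying $e$ for the first and $z$ for the second. So the solution sets converge smoothly, as graphs over $Y$. Because $\PP H^0(L)$ is compact, the graphs contain all solutions with $z$ bounded.

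The form $r_j^{-2}\omega_0$ is the flat form in $z$. The form $\eta$ is the restriction of $\frac i{2\pi}\partial\db\log\|(1+Gy)^{-1}e\|^2$, which tends to the Fubini--Study form in $e$. Finally, the maps $\iota_j$ have bounded derivatives on compact sets, so $\iota_j^*(\eta_{\eps_j}-\eta)\to0$ by (\ref{exp}). This proves (\ref{blow}).

Now (B) follows. Taking $r_j=\sqrt{\eps_j}$ identifies the pointed limits, and shows that $\eps$ times the curvature is bounded. By (\ref{lin}), $\ker d\alpha=H^0(L)/{\mathbb C}s$. Below the gonality $\alpha$ is therefore an embedding, and $\omega_\eps$ converges smoothly to the K\"ahler metric $\omega_0$, which is studied in \cite{Bis}. Otherwise some $L$ has $h^0(L)\geq2$. The submanifold $\{0\}\times\PP H^0(L)$ is totally geodesic in the ambient product, and hence in $Y_L$. So the holomorphic sectional curvature of $\omega_\eps$ along this fibre is $(4\pi+o(1))/\eps$.

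As an example take $N=g=2$, with $\nu$ of constant curvature, and $L=K_M$. The norm on $H^0(K_M)$ is then a multiple of the Hodge norm, and $z\cup e=0$ says that $e$ is orthogonal to $\bar z$. So $Y_L$ is the blow-up of ${\mathbb C}^2$ at the origin, with
\[
\omega_Y=\frac i2\,\partial\db\Big(|z|^2+\frac1\pi\log|z|^2\Big).
\]
This is the Burns metric \cite{LeB}, which is scalar-flat but not Ricci-flat. Hence $\omega_\eps$ has a Ricci eigenvalue below $-c/\eps$. The spectral convergence theorem of Cheeger and Colding \cite{CC} does not apply even in this simple case.

We shall use three uniform consequences of (\ref{blow}). {\it There are $\Lambda,r_0>0$ such that, for $x\in W$ and $0<r\leq r_0$, the metric $\omega_0+r^2\eta$ satisfies}
\begin{gather}
{\rm diam}\,U(x,6r)\leq\Lambda r,\qquad \vol\,U(x,r)\leq\Lambda r^{2N},\label{diam}\\
\inf_{t\in{\mathbb R}}\int_{U(x,6r)}|F-t|^2\leq\Lambda r^2\int_{U(x,\Lambda r)}|dF|^2\quad\hbox{\it for all smooth }F.\label{poin}
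\end{gather}
Distances here are measured in $M_N$. Suppose that one of these failed with $\Lambda=j$ at some $x_j$ and $r_j\leq j^{-2}$, for infinitely many $j$. In the limit $Y$, the compact set $\{|z|\leq7\}$ lies in a bounded connected smooth domain. That domain has finite diameter and volume, and satisfies a Poincar\'e inequality. This is a contradiction.

For $r\geq\sqrt\eps$, (\ref{mu}) gives $\mu_\eps\leq Cr^{-2m}(\omega_0+r^2\eta)^N$. Also, by Lelong's inequality \cite{GH}, a subvariety of dimension $k$ has volume at least $cr^{2k}$ in any small ball of radius $r$ centred on it. Hence, for $x\in W$ and $\sqrt\eps\leq r\leq1$,
\begin{equation}\label{ahl}
cr^{2n}\leq\vol_WB(x,r)\leq\mu_\eps\,U(x,r)\leq Cr^{2n}.
\end{equation}
Taking $\eps=r^2$ shows that the bounds on $\vol_W$ hold at every small scale.

\sect{4} We can now complete the proof of (A). Let $d_0$ be the infimum of the $\omega_0$-lengths of piecewise smooth paths in $M_N$. By (\ref{exp}), $d_\eps\to d_0$ pointwise. The convergence is uniform, because the $d_\eps$ are uniformly Lipschitz with respect to $\eta$. With $d_J$ the flat distance, (\ref{diam}) gives $d_0(D,D')\leq Cd_J(\alpha D,\alpha D')$. So $d_0$ descends to $W$, where
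\[
d_J\leq d_W\leq d_0\leq Cd_J .
\]
To see that $d_0=d_W$, divide $W$ into finitely many locally closed submanifolds on each of which $h^0$ is constant. Over each stratum $\alpha$ has smooth local sections. Hence $d_0(x,x')\leq(1+o(1))d_J(x,x')$ as $x'\to x$ within a stratum. Let $x(t)$ be a rectifiable path in $W$ of unit speed. The function $\ell(t)=d_0(x(0),x(t))$ is Lipschitz. All but countably many $t$ are limits of other times at which the path lies in the stratum of $x(t)$. Thus $|\ell'|\leq1$ almost everywhere, and $d_0\leq d_W$.

Let $N\geq g$. We use two standard properties of bounded, globally subanalytic sets \cite{DM}. First, a subanalytic surjection has a subanalytic section, possibly discontinuous. Second, in a subanalytic family of functions on $[0,1]$, each function is $C^1$ and monotone on the intervals of a partition having a uniformly bounded number of points.

Embed $M_N$ real-analytically in Euclidean space, and let $\varsigma$ be such a section of $\alpha$. Apply the second property to the coordinates of $t\mapsto\varsigma(x+ty)$, where $x\in J$ and $|y|\leq{\rm diam}\,J$. Each shortest segment in $J$ then lifts to a bounded number of arcs, of bounded total $\eta$-length. The ends of consecutive arcs lie in a common fibre, and all fibres have $\eta$-diameter at most $\sqrt\pi/2$. Joining the arcs to each other and to $D,D'$ inside fibres gives
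\[
0\leq d_\eps(D,D')-d_J(\alpha D,\alpha D')\leq C\sqrt\eps .
\]
If also $N\geq2$, Riemann--Roch provides an $L$ with $h^0(L)\geq2$. Suppose the Gromov--Hausdorff distance were $o(\sqrt\eps)$ along a sequence. After magnification by $\eps^{-1/2}$, this would make $Y_L$ isometric to ${\mathbb R}^{2g}$. But $Y_L$ retracts onto $\PP H^0(L)$, which is not contractible. This proves (A).

\sect{5} For the spectrum we must know how small the degenerate region is. Let $\sigma(x)$ be the $(m+2)$-th smallest singular value of $\db_x$, counting zeros and multiplicities. It is Lipschitz on $J$, since $\db_x-\db_{x'}$ is multiplication by $x-x'$. On $W$ the first $m+1$ singular values vanish, so $W^\circ=\{x\in W:\sigma(x)>0\}$. Over $W^\circ$ the map $\alpha$ is a $\PP^m$-bundle.

Solving (\ref{lin}) with $\dot s$ orthogonal to $\ker\db_x$, we see that each $\dot x\in T_xW^\circ$ has a lift $V$, at any point of the fibre, with
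\begin{equation}\label{lift}
|V|_\eta^2\leq C\sigma^{-2}|\dot x|^2 .
\end{equation}
The inverse metric of $\omega_\eps$, pushed forward by $d\alpha$, therefore lies between $(1+C\eps/\sigma^2)^{-1}$ and $1$ times the inverse metric of $W^\circ$. A K\"ahler Laplacian is a multiple of the trace of $i\partial\db$. So for smooth $f$ on $W^\circ$,
\begin{equation}\label{lap}
|\Delta_\eps(f\circ\alpha)-(\Delta_Wf)\circ\alpha|\leq C\,|\partial\db f|\,\min(1,\eps/\sigma^2).
\end{equation}

Put $S_r=\{x\in W:\sigma(x)\leq r\}$. {\it For $0<r\leq1$, the set $S_r$ is covered by at most $Cr^{2m+4-2n}$ balls of radius $r$ centred in $W$.} By (\ref{ahl}), this implies
\begin{equation}\label{small}
\vol_WS_r\leq Cr^{2m+4},\qquad \mu_\eps(\alpha^{-1}S_r)\leq Cr^{2m+4}\quad\hbox{if }r\geq\sqrt\eps .
\end{equation}

The proof has three steps. First consider bundles of any degree $k$, and let $\tau(x)$ be the smallest singular value of $\db_x$. If $k<0$, then $\tau\geq c$ by compactness. If $k\geq0$, we claim that
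\begin{equation}\label{dist}
{\rm dist}(x,W_k)\leq C\tau(x).
\end{equation}
By compactness it suffices to treat $x=L+y$ with $L\in W_k$ and $y$ small. Choose $s$ with $\|s\|=1$ and $\|(\db_L+y)s\|=\tau$, and let $e=\Pi_0s$. Applying $G$ gives $s=(1+Gy)^{-1}e+O(\tau)$, so $\frac12\leq\|e\|\leq1$. Applying $\Pi_1$ gives $P(y)e=O(\tau)$. The maps $y\mapsto P(y)e$ are submersions near $0$, uniformly in such $e$. Hence $P(y')e=0$ for some $y'$ within $C\tau$ of $y$. By (\ref{LS}), this proves (\ref{dist}).

Second, let $N\geq g$. The index of $\db_x$ is $m+1$, so $\sigma$ is the smallest singular value of $\db_x^*$. By Serre duality, $\sigma$ is comparable with $\tau$ for the bundle $K_ML^{-1}$. Therefore $S_r$ is empty for small $r$ if $N>2g-2$. Otherwise it lies within $Cr$ of the variety $K_M-W_{2g-2-N}$, of dimension $n-m-2$. By Lelong's inequality, this variety is covered by $Cr^{-2(n-m-2)}$ balls of radius $r$. The covering bound follows.

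Third, let $N<g$, so that $m=0$. We reduce to degree $g$ by adding vortices. If $x\in S_r$, there is a two-dimensional space of sections with $\|\db_xs\|\leq r\|s\|$. Take $y\in W_{g-N}$, and a holomorphic section $t$ of that bundle with $\|t\|=1$. Then $\|\db_{x+y}(st)\|\leq Cr\|s\|$. Also $\|st\|\geq c\|s\|$. Indeed the normalized $s$ lie in a compact subset of $L^2$, by Rellich's theorem, while the $t$ form a compact family and each has finitely many zeros. So the second singular value of $\db_{x+y}$ is at most $Cr$. By the second step, $S_r+W_{g-N}$ has volume at most $Cr^4$ in the degree $g$ Jacobian.

The addition map on $W_N\times W_{g-N}$ has degree $\binom gN$. For a complex $N$-plane $Z\subset\HH$, let $\Phi(Z)$ be the integral over $y\in W_{g-N}$ of the Jacobian determinant of $Z\oplus T_yW_{g-N}\to\HH$. The area formula gives
\[
\int_{S_r}\Phi(T_xW)\,\vol_W\leq Cr^4 .
\]
The tangent lines of the curve $W_1$ span $\HH$, so a general set of $g-N$ of them is complementary to $Z$. Thus $\Phi$ is positive. It is also continuous on a compact Grassmannian, so $\Phi\geq c$. Hence $\vol_WS_r\leq Cr^4$. Now take a maximal $r$-separated subset of $S_r$. The balls of radius $r/2$ about its points are disjoint, and they meet $W$ inside $S_{Cr}$. By (\ref{ahl}) there are at most $Cr^{4-2n}$ of them, which finishes the proof.

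\sect{6} We turn to analysis on $W$. Let $L^2_1(W)$ consist of the functions on $W^\circ$ with $f$ and $df$ square integrable. Fix a smooth cut-off $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By (\ref{small}), $\chi(\sigma/r)\to0$ in $L^2_1$ as $r\to0$. Truncating and cutting off, we see that $C_c^\infty(W^\circ)$ is dense in $L^2_1(W)$. When $W$ is smooth, $\Delta_W$ is therefore its usual Laplacian. For the rest of this section let $2\leq N<g$.

As in the work of Li and Tian \cite{LT}, we use the fact that $W^\circ$ is a minimal submanifold. The Michael--Simon inequality \cite{MS} gives $\|f\|_{L^{2n/(n-1)}}\leq C\|df\|_{L^2}$ for $f$ supported in a small ball. Hence $L^2_1(W)$ embeds in $L^q$ for some $q>2$, and compactly in $L^2$. So $\Delta_W$ has discrete spectrum. Moser iteration \cite[\S8.6]{GT} uses only this inequality and (\ref{ahl}). It shows that eigenfunctions are bounded. It also shows that, for $f\in L^2_1$ with $|\Delta_Wf|\leq1$, any constant $t$, and small $r$,
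\begin{equation}\label{moser}
\sup_{B(x,r)}(f-t)_+\leq C\Big(r^{-2n}\int_{B(x,2r)}(f-t)_+^2\,\vol_W\Big)^{1/2}+Cr^2 .
\end{equation}

Boundedness alone would leave a logarithmic divergence in our estimate of (\ref{R}). We need the following. {\it There is $\gamma\in(0,1)$ such that every bounded $f\in L^2_1(W)$ with $|\Delta_Wf|\leq1$ is $\gamma$-H\"older continuous with respect to $d_J$.} The idea of deriving regularity from the connectedness of blow-up limits goes back to Bombieri and Giusti \cite{BG}.

It is enough to find $\Lambda_1>1$ and $r_1>0$ such that, for all such $f$, all $x\in W$ and all $r\leq r_1$,
\begin{equation}\label{osc}
\mathop{\rm osc}_{B(x,r)}f\leq(1-\Lambda_1^{-1})\mathop{\rm osc}_{B(x,\Lambda_1r)}f+r ,
\end{equation}
since iteration then gives the H\"older bound. Suppose that (\ref{osc}) fails with $\Lambda_1=j$, for some $f_j$, $x_j$ and $r_j\leq j^{-2}$. The oscillation on $B(x_j,jr_j)$ exceeds $r_j$. Rescale $f_j$ affinely so that its infimum and supremum there are $0$ and $1$. Its supremum and infimum on $B(x_j,r_j)$ then tend to $1$ and $0$, and $|r_j^2\Delta_Wf_j|\leq r_j$.

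Pass to the limit (\ref{blow}). The measures $r_j^{-2n}\vol_W$ converge to the volume form of the flat metric pulled back by $z$. By (\ref{ahl}) this form is not identically zero. So the set $Y^\circ$ where $z$ is an immersion is the complement of a proper analytic subset of $Y$, and is connected. For large $j$, a compact subset of $Y^\circ$ is mapped into $W^\circ$, since $d\alpha$ is injective there. By elliptic estimates, a subsequence of the $f_j$ converges locally uniformly on $Y^\circ$ to a harmonic function $f_\infty$ with values in $[0,1]$.

Apply (\ref{moser}) with $t=1-\theta$, where $0<\theta<1$. For large $j$, the set $\{f_j>1-\theta\}\cap B(x_j,2r_j)$ has volume at least $cr_j^{2n}$, with $c$ independent of $\theta$. Let $j\to\infty$ and then $\theta\to0$. We find that $f_\infty=1$ on a set of positive measure, so $f_\infty\equiv1$ by the strong maximum principle. The same argument applied to $1-f_j$ gives $f_\infty\equiv0$. This contradiction proves (\ref{osc}).

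Now let $f$ be a normalized eigenfunction, and put $\EE=|df|^2+f^2$. Test its equation against $f-f(x)$ times the square of a cut-off. H\"older continuity gives $\int_{B(x,r)}\EE\leq Cr^{2n-2+2\gamma}$. Combining this with the covering of $S_r$, and then summing over dyadic values of $\sigma$, we obtain
\begin{equation}\label{weight}
\int_{S_r}\EE\leq Cr^{2+2\gamma},\qquad
\int_{S_r}\frac{\EE}{\sigma^2}\leq Cr^{2\gamma},\qquad
\int_{W\setminus S_r}\frac{\EE}{\sigma^4}\leq Cr^{2\gamma-2}.
\end{equation}
The second bound and (\ref{lift}) show that (\ref{R}) converges absolutely. For $N=1$ the set $S_r$ is empty when $r$ is small, and (\ref{weight}) is trivial. For $N\geq g$, (\ref{R}) is the integral of a smooth form over $M_N$.

\sect{7} We now prove (C), for all $N$. Set $r=\sqrt\eps$ and
\[
\|F\|_\eps^2=\int F^2\mu_\eps,\qquad \|F\|_{1,\eps}^2=\int(|dF|^2+F^2)\,\mu_\eps .
\]
The first task is to exclude eigenvalues that do not come from $W$. For this we average at scale $r$, in the manner of \cite{CS}.

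Take a maximal $r$-separated set $\{x_k\}\subset W$. Choose a partition of unity $\rho_k$ on $W$, with Lipschitz constants at most $C/r$, such that $\rho_k$ is supported in $B(x_k,2r)$ and equals $1$ on $B(x_k,r/4)$. Let $F_k$ be the mean of $F$ over $U(x_k,2r)$, and put $\bar F=\sum F_k\rho_k$. If the supports of $\rho_k$ and $\rho_l$ meet, then (\ref{poin}) and (\ref{ahl}) give
\[
r^{2n}|F_k-F_l|^2+\int_{U(x_k,6r)}|F-F_l|^2\mu_\eps\leq Cr^2\int_{U(x_k,\Lambda r)}|dF|^2\mu_\eps .
\]
The balls have bounded overlap, so summation yields
\begin{equation}\label{avg}
\|\bar F\|_{L^2_1(W)}\leq C\|F\|_{1,\eps},\qquad \|F-\bar F\circ\alpha\|_\eps\leq Cr\|F\|_{1,\eps}.
\end{equation}
For the Sobolev exponent $q>2$ we also have
\[
\int|\bar F|^q\,\alpha_*\mu_\eps\leq Cr^{2n}\sum_k|F_k|^q\leq C\int|\bar F|^q\,\vol_W\leq C\|F\|_{1,\eps}^q .
\]
The measure $\alpha_*\mu_\eps-\vol_W$ is non-negative and has mass $O(\eps)$. By H\"older's inequality, the integral of $\bar F^2$ against it is $O(\eps^{1-2/q})\|F\|^2_{1,\eps}$. Thus $F\mapsto\bar F$ preserves $L^2$ inner products in the limit, on functions with $\|F\|_{1,\eps}$ bounded.

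Take finitely many orthonormal eigenfunctions of $\Delta_{\eps_j}$, where $\eps_j\to0$, with convergent eigenvalues. By (\ref{avg}), a subsequence of their averages converges in $L^2(W)$ to orthonormal elements of $L^2_1(W)$. Test the eigenvalue equations against $\zeta\circ\alpha$, with $\zeta\in C_c^\infty(W^\circ)$, and use (\ref{lap}). The limits are then eigenfunctions of $\Delta_W$ with the limiting eigenvalues. So bounded eigenvalues of $\Delta_\eps$ accumulate only on the spectrum of $\Delta_W$, and at most $d$ of them approach $\lambda$.

The second task is to construct trial functions. Put
\[
Q(F,F')=\int\big(\langle dF,dF'\rangle-\lambda FF'\big)\mu_\eps .
\]
We shall define a linear map $f\mapsto\tilde f$ from the $\lambda$-eigenspace of $\Delta_W$ to Lipschitz functions on $M_N$ such that, when $\|f\|_{L^2(W)}=1$,
\begin{equation}\label{trial}
\|\tilde f\|_\eps^2=1+O(\eps),\quad Q(\tilde f,\tilde f)=\eps\RR(f)+O(\delta^2),\quad |Q(\tilde f,F)|\leq C\delta\|F\|_{1,\eps}
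\end{equation}
for all $F$. We use the K\"ahler identity
\begin{equation}\label{dir}
|dF|^2\mu_\eps=\frac{m!}{\eps^m}\;2i\,\partial F\wedge\db F\wedge\frac{\omega_\eps^{N-1}}{(N-1)!}.
\end{equation}

For $N\geq g$, $f$ is smooth on $J$, and we take $\tilde f=f\circ\alpha$. Insert (\ref{exp}) into (\ref{dir}), noting that $\partial\tilde f\wedge\omega_0^n=0$, and use (\ref{mu}). Since $\alpha_*(\eta_\eps^m)=1$, the terms of $Q(\tilde f,\tilde f)$ with no explicit power of $\eps$ add up to $\int(|df|^2-\lambda f^2)\vol_W=0$. The next terms give $\eps\RR(f)$, and the remainder is $O(\eps^2)$. By (\ref{lap}) and (\ref{small}), a sum over the dyadic values $\rho=r,2r,4r,\ldots$ up to $\max\sigma$ gives
\[
\|(\Delta_\eps-\lambda)\tilde f\|_\eps^2\leq C\sum_\rho\frac{\eps^2}{\rho^4}\,\rho^{2m+4}\leq C\delta^2 .
\]
This proves (\ref{trial}) for $N\geq g$.

For $N<g$ we identify $W^\circ$ with its preimage. Extend the elements of a basis of the eigenspace to $\gamma$-H\"older functions on $J$, and mollify them at scale $r$. By linearity each normalized $f$ then has a smooth approximation $f_r$, with $|f-f_r|\leq Cr^\gamma$ on $W$ and $|df_r|\leq Cr^{\gamma-1}$. Put
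\[
\tilde f=\big(f+\chi(\sigma/r)(f_r-f)\big)\circ\alpha .
\]
The map $\alpha$ does not increase lengths, and $\omega_\eps$ is comparable with $\omega_0$ where $\sigma\geq r$. So (\ref{small}) and (\ref{weight}) give
\begin{equation}\label{inner}
\int_{\sigma\leq2r}(|d\tilde f|^2+\tilde f^2)\,\mu_\eps\leq Cr^{2+2\gamma}=C\delta^2 .
\end{equation}
Where $\sigma>2r$ we have $\tilde f=f$. There we expand (\ref{dir}) and (\ref{mu}) in $\eps$, using (\ref{exp}) and $\eta\leq C\sigma^{-2}\omega_0$. The terms beyond first order are bounded by $C\eps^2\sigma^{-4}\EE\,\vol_W$, whose integral is $O(\delta^2)$ by (\ref{weight}). Again by (\ref{weight}), extending the integrals of the terms of orders zero and one over $S_{2r}$ changes them by $O(\delta^2)$. With (\ref{inner}), this proves the second relation in (\ref{trial}). The first follows from (\ref{small}) and the estimate for $\alpha_*\mu_\eps$.

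For the third, (\ref{dir}) and $\omega_\eps\geq\omega_0$ show that $\|F\|_{L^2_1(W)}\leq\|F\|_{1,\eps}$. Hence
\[
\int_{W^\circ}(\langle df,dF\rangle-\lambda fF)\,\vol_W=0 ,
\]
where the inner product is that of $\omega_0$. Subtract this from $Q(\tilde f,F)$. On $\{\sigma\leq2r\}$ both integrals are at most $C\delta\|F\|_{1,\eps}$, by (\ref{inner}), (\ref{weight}) and the Cauchy--Schwarz inequality. On $\{\sigma>2r\}$ their difference is at most
\[
C\eps\Big(\int_{W\setminus S_{2r}}\sigma^{-4}\EE\Big)^{1/2}\|F\|_{1,\eps}\leq C\delta\|F\|_{1,\eps}.
\]
Thus (\ref{trial}) holds in all cases.

Finally, fix a small closed interval about $\lambda$ containing no other eigenvalue of $\Delta_W$. Let $\Pi$ be the spectral projection of $\Delta_\eps$ for this interval. We have shown that its rank is at most $d$. Write $w=(1-\Pi)\tilde f=w_++w_-$, where $w_\pm$ belong to the spectrum above and below the interval. Then
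\[
c\|w\|^2_{1,\eps}\leq Q(\tilde f,w_+-w_-)\leq C\delta\|w\|_{1,\eps},
\]
so $\|w\|_{1,\eps}\leq C\delta$. It follows that
\[
\|\Pi\tilde f\|_\eps^2=1+O(\eps),\qquad Q(\Pi\tilde f,\Pi\tilde f)=\eps\RR(f)+O(\delta^2).
\]
Hence $f\mapsto\Pi\tilde f$ is injective, and $\Pi$ has rank exactly $d$. The min-max principle on the range of $\Pi$ gives the $d$ eigenvalues $\lambda+\eps\kappa_l+O(\delta^2)$. The same count holds at each lower eigenvalue of $\Delta_W$, so the indices agree. This proves (\ref{main}).

\sect{8} For $N\geq g$ the correction can be expressed on the space of flat connections alone. On $W^\circ\subset J$ put
\[
T(x)=\log\det(\db_x\db_x^*),
\]
with zeta function regularization. The eigenvalues entering $T$ are the excitation energies of a charged particle on $M$ in the constant magnetic field with holonomy $x$. Let $h$ be the Gram matrix of a local holomorphic frame $s_0,\ldots,s_m$ of $\ker\db_x$. Quillen's theorem \cite{Qui} states that the determinant line, with squared norm $e^T/\det h$ for the dual of $s_0\wedge\cdots\wedge s_m$, has constant curvature. In our normalization,
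\[
\frac i{2\pi}\,\partial\db(\log\det h-T)=\frac{\omega_J}{4\pi}.
\]
Choose the frame so that $h=1$ and $dh=0$ at a given point. On the fibre over that point, at $s=\sum t_ks_k$ with $|t|=1$, the form $\eta$ is the Fubini--Study form plus $\frac i{2\pi}\sum t_k\bar t_l\,\partial\db h_{kl}$. The mean of $t_k\bar t_l$ over the fibre is $\delta_{kl}/(m+1)$. Hence $\alpha_*(\eta^{m+1})=\frac i{2\pi}\partial\db\log\det h$, and
\begin{equation}\label{beta}
\beta=\frac1{4\pi(m+1)}\,\big(\omega_J+2i\,\partial\db T\big).
\end{equation}
As the push-forward of a smooth form, $\beta$ is a closed positive current on $J$ with no mass on $J\setminus W^\circ$. That set has codimension at least two, by Section 5, and pluriharmonic functions extend across it. Comparing $T$ with a local potential of $\beta$, we see that $T$ is integrable and that (\ref{beta}) holds as an equation of currents on $J$.

The eigenfunctions on $J$ are the plane waves $\psi_p=\exp(i\,{\rm Re}\langle x,p\rangle)$. Here $\langle\,,\rangle$ is the Hermitian product of $\omega_J$, $p$ lies in the dual lattice, and $\lambda=|p|^2$. For smooth closed $\beta$, (\ref{R}) equals $\int f\dot\Delta f\,\vol_J$, where $\dot\Delta$ is the variation of the Laplacian when $\omega_J$ is varied by $\beta$. Varying by $\omega_J$ gives $\dot\Delta=-\Delta_J$. Varying by $i\partial\db\varphi$ gives $\dot\Delta f=8\sum\varphi_{k\bar l}f_{l\bar k}$ in unitary coordinates. For $\varphi=\psi_\xi$ this sends $\psi_p$ to $\frac12|\langle\xi,p\rangle|^2\psi_{p+\xi}$. In (\ref{R}) the current $\beta$ is paired with a trigonometric polynomial, so only finitely many Fourier modes of $T$ enter. Let $\hat T(\xi)$ be the mean of $T\bar\psi_\xi$ over $J$. Then the $\kappa_l$ are the eigenvalues of
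\begin{equation}\label{matrix}
\frac1{4\pi(N-g+1)}\Big(-\lambda\,\delta_{p'p}+|\lambda-\langle p',p\rangle|^2\;\hat T(p'-p)\Big),\qquad |p|^2=|p'|^2=\lambda .
\end{equation}
The second term vanishes on the diagonal, which proves (D). In particular, the rate $\eps$ is exact for the mean of every non-zero level. A level consisting only of $\pm p$ splits into
\[
\lambda+\frac{\eps}{4\pi(N-g+1)}\Big(-\lambda\pm4\lambda^2|\hat T(2p)|\Big)+O(\delta^2).
\]

It remains to compare with the volume. From (\ref{mu}) and (\ref{beta}), for $N\geq g$,
\[
\alpha_*\frac{\omega_\eps^N}{N!}=\frac{\eps^{N-g}}{(N-g)!}\Big[\Big(1+\frac{\eps\,(g-\Delta_JT)}{4\pi(N-g+1)}\Big)\vol_J+O(\eps^2)\Big],
\]
where the error is measured in total variation. The leading term is a local form of the factorization of the volume found in \cite{Nas}. Integration over $J$ removes $\Delta_JT$ and leaves
\[
{\rm Vol}\,M_N=\frac{(4\pi)^g\,\eps^{N-g}}{(N-g)!}+\frac{g\,(4\pi)^{g-1}\,\eps^{N-g+1}}{(N-g+1)!}+O(\eps^{N-g+2}).
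\]
These are the first two terms of the exact formula of \cite{MN}. So the determinant, which governs the splitting of the energy levels, is invisible in the total volume.

We end by noting what has not been obtained. For $N<g$ the exponent $\gamma$ comes from a compactness argument and is not explicit, and no rate is given for the convergence of distances. Also, (\ref{main}) concerns each fixed eigenvalue. It does not describe the levels of order $1/\eps$, in which the motion along the fibres is excited.

\end{document}
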